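\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\proj}{proj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uhr}{{\upharpoonright}}

\title{Sharp Criteria for Projection Theorems\\ on Arbitrary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
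Lutz and Stull proved two forms of Marstrand's projection theorem that apply to non-analytic sets. The first assumes that the Hausdorff and packing dimensions of the set agree, and the second measures the projections by packing dimension. We use Kolmogorov complexity to find sharp extensions of both.

Every family of sets of scales, subject to two closure conditions, defines a dimension between Hausdorff and packing dimension. We show that this dimension can replace packing dimension in the second theorem if the family has a simple intersection property. Under the continuum hypothesis, it cannot do so for any other family. In the first theorem, it is enough that the countably stable intermediate dimensions leave the Hausdorff dimension with slope zero, and under the continuum hypothesis no positive slope will do. Both extensions follow from one inequality, whose constant is optimal in every dimension and codimension. We also show that a natural class of further strengthenings is independent of ZFC.
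\end{abstract}

\section{Introduction}\label{sec:intro}

Fractal dimensions describe how efficiently a set can be covered at small scales. They differ in which scales they take into account. The Hausdorff dimension $\dimH(E)$ is small if each point of $E$ is covered efficiently at infinitely many scales, whereas the packing dimension $\dimP(E)$ asks for this at all but finitely many. We study which requirements between these two extremes are compatible with a projection theorem for all sets.

Fix integers $0<m<n$, and let $G(n,m)$ be the space of $m$-dimensional subspaces of $\R^n$, with its invariant probability measure. For each $V\in G(n,m)$ choose an orthonormal basis $v_1,\ldots,v_m$, and write
\[\proj_V x=(v_1\cdot x,\ldots,v_m\cdot x)\in\R^m\,.\]
The basic result on these maps is due to Marstrand in the plane and to Mattila in general.

\begin{thm}[\cite{Marstrand54,Mattila75}]\label{thm:marstrand}
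If $E\subseteq\R^n$ is analytic, then for almost every $V\in G(n,m)$,
\[\dimH(\proj_V E)=\min\{\dimH(E),m\}\,,\]
and $\proj_V E$ has positive Lebesgue measure if $\dimH(E)>m$.
\end{thm}

Under the continuum hypothesis (CH), Davies~\cite{Davies79} built a planar set of dimension $1$ whose projections all have Hausdorff dimension $0$. N.~Lutz and Stull showed that two forms of the theorem nevertheless survive without analyticity. They treated $m=1$, and Orponen gave combinatorial proofs for all $m$.

\begin{thm}[\cite{LutStu18,Orponen21}]\label{thm:LS}
Let $E\subseteq\R^n$ be any set, and let $s=\dimH(E)$. The following hold for almost every $V\in G(n,m)$.
\begin{enumerate}
\item[\textup{(i)}] If $\dimP(E)=s$, then $\dimH(\proj_V E)=\min\{s,m\}$.
\item[\textup{(ii)}] $\dimP(\proj_V E)\geq\min\{s,m\}$.
\end{enumerate}
\end{thm}

Stull~\cite{Stull22} later replaced the hypothesis of (i) by a computability-theoretic one, the existence of optimal Hausdorff oracles, and Fiedler and Jing~\cite{FieJin26} extended his theorem to all $m$. We ask which smaller dimensions can replace packing dimension in (ii), and how much the geometric hypothesis of (i) can be weakened.

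A \emph{scale family} is a nonempty family $\cF$ of infinite subsets of $\N$ that is closed under taking supersets and under deleting finitely many elements. For $E\subseteq\R^d$, let $\dim_\cF(E)$ be the infimum of those $u\geq0$ for which there are collections $\cC_r$, each of at most $2^{ur}$ closed dyadic cubes of side $2^{-r}$, such that
\[\Big\{r\in\N: x\in\bigcup\cC_r\Big\}\in\cF\qquad\text{for every }x\in E\,.\]
The family of all infinite sets gives Hausdorff dimension, as in the strong coverings of Katz and Tao~\cite{KatTao01}. The family of cofinite sets gives packing dimension. Every $\dim_\cF$ lies between these two.

Given a function $\Phi$ with $\Phi(r)\geq r$, let $\cF_\Phi$ consist of the sets that meet $[r,\Phi(r)]$ for all but finitely many $r\in\N$. For $\Phi(r)=r/\theta$ with $0<\theta\leq1$, we denote the resulting dimension by $\dim_\theta$, so that $\dim_1=\dimP$. These are countably stable forms of the upper intermediate dimensions of Falconer, Fraser, and Kempton~\cite{FFK20} and Banaji~\cite{Banaji23}. Projection theorems are known for the original intermediate dimensions~\cite{BFF21}, which do not distinguish a set from its closure. Angelini~\cite{Angelini26} studies a packing version for measures and analytic sets.

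Call $\cF$ \emph{crowded} if, for every sequence $T_1,T_2,\ldots$ in $\cF$ and every $N$, some interval $[r,2r]$ with $r>0$ meets at least $N$ terms of the sequence. Our first main theorem classifies the scale families for which Theorem~\ref{thm:LS}(ii) holds.

\begin{thm}\label{thm:main1}
Let $\cF$ be a scale family. If $\cF$ is crowded, then for every set $E\subseteq\R^n$ and almost every $V\in G(n,m)$,
\begin{equation}\label{eq:property}
\dim_\cF(\proj_V E)\geq\min\{\dimH(E),m\}\,.
\end{equation}
If $\cF$ is not crowded and CH holds, then there is a set $E\subseteq\R^n$ for which~\eqref{eq:property} fails for every $V$.
\end{thm}

The family $\cF_\Phi$ is crowded exactly when $\liminf_r\Phi(r)/r<\infty$, so~\eqref{eq:property} holds for every $\dim_\theta$. For each $\eta\in(0,1]$, the sets of lower logarithmic density at least $\eta$ also form a crowded family. To see what this adds, try to cover a typical projection with $2^{ur}$ cubes at each scale $r$, where $u<\min\{\dimH(E),m\}$. Theorem~\ref{thm:LS}(ii) says that some point is missed at infinitely many scales. Theorem~\ref{thm:main1} says that some point is missed at a set of scales of upper logarithmic density greater than $1-\eta$.

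Our second main theorem gives the exact amount of regularity, measured by the dimensions $\dim_\theta$, that Theorem~\ref{thm:LS}(i) requires.

\begin{thm}\label{thm:main2}
Let $0<s<n$ and $g:(0,1]\to[0,\infty)$, and consider the sets $E\subseteq\R^n$ with
\[\dimH(E)=s\quad\text{and}\quad\dim_\theta(E)\leq s+g(\theta)\text{ for all }\theta\in(0,1]\,.\]
If $\inf_\theta g(\theta)/\theta=0$, then every such set satisfies $\dimH(\proj_V E)=\min\{s,m\}$ for almost every $V$. If $\inf_\theta g(\theta)/\theta>0$ and CH holds, then some such set satisfies $\dimH(\proj_V E)<\min\{s,m\}$ for every $V$.
\end{thm}

Theorem~\ref{thm:LS}(i) is the case $g(1)=0$. For an example beyond that case, let $F\subseteq[0,1]$ consist of the numbers whose binary digits vanish at all positions in the intervals $(2\cdot4^j,4^{j+1}]$. Then $\dim_{1/4}(F\times F)=\dimH(F\times F)=2/3$. Theorem~\ref{thm:main2} therefore applies to every subset of $F\times F$ of Hausdorff dimension $2/3$, although all such subsets have packing dimension $4/3$.

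Both theorems come from a single inequality. For $T\subseteq\N$, let $T(r)$ be the largest element of $T\cup\{0\}$ that is at most $r$. Define
\[\lambda(E)=\inf_{0<\theta\leq1}\frac{\dim_\theta(E)-\dimH(E)}{\theta}\,,\qquad
L(\cF)=\inf_{T_1,T_2,\ldots\in\cF}\ \sup_{r\geq1}\ \frac1r\sum_{i=1}^\infty T_i(r)\,.\]
Then $0\leq\lambda(E)\leq\dimP(E)-\dimH(E)$ and $1\leq L(\cF)\leq\infty$. We will see that $L(\cF)=\infty$ if and only if $\cF$ is crowded.

\begin{thm}\label{thm:main3}
Let $\cF$ be a scale family.
\begin{enumerate}
\item[\textup{(i)}] For every set $E\subseteq\R^n$ and almost every $V\in G(n,m)$,
\[\dim_\cF(\proj_V E)\geq\min\{\dimH(E),m\}-\frac{\lambda(E)}{L(\cF)}\,.\]
\item[\textup{(ii)}] Assume CH. Let $m\leq s<t\leq\min\{n,s+m\}$ and $L(\cF)<L'<\infty$. There is a set $E\subseteq\R^n$ with $s\leq\dimH(E)\leq\dimP(E)\leq t$ such that, for every $V\in G(n,m)$,
\[\dim_\cF(\proj_V E)\leq m-\frac{t-s}{L'}\,.\]
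\end{enumerate}
\end{thm}

Thus, under CH, the constant $1/L(\cF)$ is optimal for every $\cF$, $n$, and $m$. The two parts of Theorem~\ref{thm:LS} correspond to the two ways in which the quotient $\lambda(E)/L(\cF)$ can vanish.

Our last result shows that the negative half of Theorem~\ref{thm:main1} does need a set-theoretic hypothesis. It also gives a form of the positive measure statement in Theorem~\ref{thm:marstrand} for arbitrary sets.

\begin{thm}\label{thm:main4}
The following statement is consistent relative to ZFC. For every set $E\subseteq\R^n$ and almost every $V\in G(n,m)$, every $\sigma$-compact set containing $\proj_V E$ has Hausdorff dimension at least $\min\{\dimH(E),m\}$, and has positive Lebesgue measure if $\dimH(E)>m$.

This statement implies that~\eqref{eq:property} holds for every family $\cF_\Phi$, every $E$, and almost every $V$. Hence, when $\Phi(r)/r\to\infty$, the projection theorem for $\cF_\Phi$ is independent of ZFC.
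\end{thm}

Like Lutz and Stull, we use the point-to-set principle of J.~Lutz and N.~Lutz~\cite{LutLut18}, together with a bound on the complexity of a projected point in terms of the information that an oracle holds about the original point. The main difference is that we treat infinitely many exceptional subspaces together. Each is chosen to be typical relative to the oracles for the earlier ones. Whenever a projection of a point is too simple, the corresponding oracle must then supply new information about that point. Since a point contains only $O(r)$ bits at precision $r$, few of the projections can be too simple near any one scale.

\section{Preliminaries}\label{sec:prelim}

We recall the facts about Kolmogorov complexity that we need, and then establish the basic properties of scale families. Logarithms have base $2$.

\subsection{Kolmogorov Complexity of Euclidean Points}

For an oracle $A\subseteq\N$ and finite objects $w$ and $v$, let $K^A(w\mid v)$ be the prefix-free Kolmogorov complexity of $w$ given $v$, relative to $A$, and let $K^A(w)$ be the unconditional version. Any countable collection of oracles and real numbers can be joined into one oracle. As an oracle, a subspace $V$ stands for its chosen basis.

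For $x\in\R^d$ and $r\in\N$, let $x\uhr r=2^{-r}\lfloor2^rx\rfloor$, where the floor is taken in each coordinate, and put
\[K^A_r(x)=K^A(x\uhr r)\,.\]
This agrees with the usual complexity at precision $r$ up to $O(\log r)$~\cite{LutStu20}. Error terms may depend on the points and oracles under discussion. We use the following standard facts~\cite{LiVit08,LutStu20}.

\begin{itemize}
\item[(K1)] If $C$ computes $B$, then $K^C(w\mid v)\leq K^B(w\mid v)+O(1)$.
\item[(K2)] For each $v$, at most $2^k$ objects $w$ satisfy $K^A(w\mid v)\leq k$. If $w$ lies in a set of at most $2^k$ objects that is enumerated relative to $A$ by a program of length $\ell$, then $K^A(w)\leq k+O(\ell+\log(k+2))$.
\item[(K3)] For $x\in\R^d$ and $j\leq r$, we have $K^A(x\uhr r\mid x\uhr j)\leq d(r-j)+O(\log r)$ and, by the symmetry of information,
\[K^A_r(x)=K^A_j(x)+K^A(x\uhr r\mid x\uhr j)+O(\log r)\,.\]
\end{itemize}

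The number of bits that a stronger oracle saves is essentially nondecreasing in the precision.

\begin{obs}\label{obs:monotone}
If $C$ computes $B$ and $j\leq r$, then
\[K^B_r(x)-K^C_r(x)\geq K^B_j(x)-K^C_j(x)-O(\log r)\,.\]
\end{obs}
\begin{proof}
Expand both terms on the left by (K3), and apply (K1) to the two conditional complexities.
\end{proof}

\subsection{Effective Dimensions and the Point-to-Set Principle}

The effective Hausdorff and packing dimensions of $x$ relative to $A$ are
\[\dim^A(x)=\liminf_{r\to\infty}\frac{K^A_r(x)}{r}\quad\text{and}\quad\Dim^A(x)=\limsup_{r\to\infty}\frac{K^A_r(x)}{r}\,.\]

\begin{thm}[\cite{LutLut18}]\label{thm:p2s}
For every $E\subseteq\R^d$,
\[\dimH(E)=\min_A\sup_{x\in E}\dim^A(x)\quad\text{and}\quad\dimP(E)=\min_A\sup_{x\in E}\Dim^A(x)\,.\]
\end{thm}

The same principle holds for every scale family $\cF$, with
\[\dim^A_\cF(x)=\inf\big\{u:\{r:K^A_r(x)\leq ur\}\in\cF\big\}\,.\]
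By (K1), strengthening the oracle cannot increase this quantity.

\begin{lem}\label{lem:p2s}
For every $E\subseteq\R^d$, $\dim_\cF(E)=\min_A\sup_{x\in E}\dim^A_\cF(x)$.
\end{lem}
\begin{proof}
Suppose that $u>\sup_{x\in E}\dim^A_\cF(x)$. Let $\cC_r$ consist of the cubes $w+[0,2^{-r}]^d$ with $w\in2^{-r}\Z^d$ and $K^A(w)\leq ur$. By (K2), these collections show that $\dim_\cF(E)\leq u$.

Conversely, for each rational $u>\dim_\cF(E)$ choose collections $\cC_r$ as in the definition of $\dim_\cF$, and let $A$ list all of them. If $x\in\bigcup\cC_r$, then $K^A_r(x)\leq ur+O(\log r)$. The closure properties of $\cF$ now give $\dim^A_\cF(x)\leq u$ for every $x\in E$.
\end{proof}

Together with Theorem~\ref{thm:p2s}, this confirms that the infinite sets give $\dimH$ and the cofinite sets give $\dimP$. It also shows that adding countably many points to a set does not change $\dim_\cF$, since those points can be joined to the oracle.

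\subsection{Crowded Families}

\begin{lem}\label{lem:crowded}
Let $\cF$ be a scale family.
\begin{enumerate}
\item[\textup{(i)}] $\cF$ is crowded if and only if $L(\cF)=\infty$.
\item[\textup{(ii)}] For all $T_1,T_2,\ldots\in\cF$, we have $\displaystyle L(\cF)\leq\sup_N\limsup_{r\to\infty}\frac1r\sum_{i=1}^NT_i(r)$.
\item[\textup{(iii)}] If $\liminf_r\Phi(r)/r<\infty$, then $L(\cF_\Phi)=\infty$. Otherwise $L(\cF_\Phi)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $[r,2r]$ meets $N$ of the sets $T_i$, then $\sum_iT_i(\lfloor2r\rfloor)\geq Nr$. If every such interval meets at most $N$ of them, then at most $N$ of the numbers $T_i(r)$ lie in $(2^{-k-1}r,2^{-k}r]$, for each $k\geq0$. In that case $\sum_iT_i(r)\leq2Nr$.

(ii) Let $L'$ exceed the right side. Choose $r_1<r_2<\cdots$ so that $\sum_{i\leq N}T_i(r)\leq L'r$ whenever $r\geq r_N$. The sets $T_i'=T_i\cap[r_i,\infty)$ belong to $\cF$. For $r_N\leq r<r_{N+1}$, only the first $N$ of the numbers $T_i'(r)$ can be nonzero, and for $r<r_1$ they all vanish. Hence $\sum_iT'_i(r)\leq L'r$ for all $r$.

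(iii) Let $T_1,\ldots,T_N\in\cF_\Phi$. For large $r$ we have $\sum_{i\leq N}T_i(\lfloor\Phi(r)\rfloor)\geq Nr$, which proves the first assertion.

For the second, $\psi(r)=\inf_{q\geq r}\Phi(q)/q$ is nondecreasing and tends to infinity. Put $a_1=1$ and $a_{j+1}=(2+\lfloor\log\psi(\lceil j/2\rceil)\rfloor)\,a_j$. Fix $k$. If $j$ is large and $a_{j-1}<r\leq a_j$, then
\[\frac{a_{j+k}}{r}\leq\big(2+\log\psi(j-1)\big)^{k+1}\leq\psi(j-1)\leq\frac{\Phi(r)}{r}\,,\]
so $[r,\Phi(r)]$ contains $a_j,\ldots,a_{j+k}$. The disjoint sets
\[T_i=\{a_j:j\text{ is an odd multiple of }2^i\}\]
therefore belong to $\cF_\Phi$. Since $a_{j+1}/a_j\to\infty$, we have $\sum_iT_i(r)\leq\sum_{a_j\leq r}a_j\leq(1+o(1))r$. Now apply (ii).
\end{proof}

Enlarging $\cF$ cannot increase $L(\cF)$, so the family of all infinite sets has $L=1$. If $N$ sets have lower logarithmic density at least $\eta$, then by averaging some positive integer lies in at least $\eta N$ of them. This verifies the density example in the introduction.

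\section{Bounding the Complexity of Projections}\label{sec:complexity}

Suppose that $V$ is chosen at random after an oracle $B$ has been fixed, and that a stronger oracle $C$ has a short description of $\proj_V z$. Then $C$ can confine $z$ to a few slabs. These slabs should contain only a small fraction of the points that resemble $z$ from the viewpoint of $B$, so $C$ should also have a short description of $z$. The goal of this section is to show that each bit lost in the projection forces a saving of one bit on $z$.

\begin{thm}\label{thm:point}
Let $B\subseteq\N$. Almost every $V\in G(n,m)$ has the following property. For every oracle $C$ that computes $B$ and $V$, and every $z\in\R^n$,
\[K^C_r(\proj_V z)\geq\min\{\dim^C(z),m\}\,r-\big(K^B_r(z)-K^C_r(z)\big)-o(r)\,.\]
\end{thm}

We call such a subspace \emph{typical for $B$}. Bounds of this type with larger losses appear in~\cite{LutStu18} and, in combinatorial form, in~\cite{Orponen21}. To obtain the coefficient $1$, we count incidences one frequency band at a time. This is a version of the high-low method of Vinh~\cite{Vinh11} and of Guth, Solomon, and Wang~\cite{GSW19}; see also Fu and Ren~\cite{FuRen24}.

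For a finite set $X\subseteq\R^d$, let $\cE_j(X)$ be $|X|$ times the largest number of points of $X$ in a half-open dyadic cube of side $2^{-j}$. We write $\lesssim$ for an inequality up to a factor depending only on $n$.

\begin{lem}\label{lem:incidence}
For each $r$, let $\cP_r$ be a collection of $2^{o(r)}$ finite subsets of $[-r,r)^n$. For almost every $V$, all sufficiently large $r$, all $P\in\cP_r$, and all finite $Y\subseteq\R^m$, the number of pairs $(w,y)\in P\times Y$ with $\|\proj_V w-y\|<2\sqrt n\,2^{-r}$ is at most
\[2^{o(r)}\max_{0\leq j\leq r}2^{-m(r-j)}\sqrt{\cE_j(P)\,\cE_j(Y)}\,,\]
where the $o(r)$ term does not depend on $P$ or $Y$.
\end{lem}
\begin{proof}
Let $G_j(\xi)=\exp(-\pi4^{-j}\|\xi\|^2)$, so that
\begin{equation}\label{eq:gauss}
\int_{\R^d}G_j(\xi)e^{-2\pi ix\cdot\xi}\,d\xi=2^{dj}\exp(-\pi4^j\|x\|^2)\,.
\end{equation}
For finite $X\subseteq\R^d$ with $d\leq n$, put $\widehat X(\xi)=\sum_{x\in X}e^{-2\pi ix\cdot\xi}$. Grouping points by dyadic cubes of side $2^{-j}$ gives
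\begin{equation}\label{eq:energy}
\int_{\R^d}G_j|\widehat X|^2=2^{dj}\sum_{x,x'\in X}\exp(-\pi4^j\|x-x'\|^2)\lesssim2^{dj}\cE_j(X)\,.
\end{equation}

Divide frequency space into $\Omega_0=\{\|\xi\|\leq1\}$, the shells $\Omega_j=\{2^{j-1}<\|\xi\|\leq2^j\}$ for $0<j<r$, and $\Omega_r=\{\|\xi\|>2^{r-1}\}$. Using Lebesgue measure on $V$, define
\[J_j(P,V)=\int_{V\cap\Omega_j}G_j|\widehat P|^2\,.\]
For $j\geq1$, polar coordinates, rotation invariance, and~\eqref{eq:energy} yield
\[\int_{G(n,m)}J_j(P,V)\,dV=c_{n,m}\int_{\Omega_j}G_j(\xi)|\widehat P(\xi)|^2\|\xi\|^{m-n}\,d\xi\lesssim2^{mj}\cE_j(P)\,.\]
By Markov's inequality, the probability that $J_j(P,V)>r^3|\cP_r|\,2^{mj}\cE_j(P)$ for some $P\in\cP_r$ and some $1\leq j\leq r$ is $O(r^{-2})$. For $j=0$ we always have $J_0(P,V)\lesssim|P|^2\leq(2r)^n\cE_0(P)$. By the Borel--Cantelli lemma, almost every $V$ therefore satisfies
\begin{equation}\label{eq:typical}
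J_j(P,V)\leq2^{mj+o(r)}\cE_j(P)\qquad(P\in\cP_r,\ 0\leq j\leq r)
\end{equation}
for all sufficiently large $r$.

Let $\iota:\R^m\to V$ be the isometry given by the basis of $V$. Note that $G_r\leq e^\pi G_j$ on $\Omega_j$. The number of pairs in question is
\begin{align*}
&\lesssim\sum_{w\in P}\sum_{y\in Y}\exp(-\pi4^r\|\proj_V w-y\|^2)\\
&=2^{-mr}\int_{\R^m}G_r(\xi)\,\widehat P(\iota\xi)\,\overline{\widehat Y(\xi)}\,d\xi\tag*{[equation~\eqref{eq:gauss}]}\\
&\lesssim2^{-mr}\sum_{j=0}^rJ_j(P,V)^{1/2}\Big(\int_{\R^m}G_j|\widehat Y|^2\Big)^{1/2}\tag*{[Cauchy--Schwarz]}\\
&\leq2^{o(r)}\sum_{j=0}^r2^{-m(r-j)}\sqrt{\cE_j(P)\,\cE_j(Y)}\,.\tag*{[\eqref{eq:energy} and~\eqref{eq:typical}]}
\end{align*}
The sum has $r+1$ terms, so the lemma follows.
\end{proof}

To apply this estimate to a single point, we place the point in a finite set whose distribution reflects its complexity at every precision.

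\begin{lem}\label{lem:sets}
For each oracle $A$ and dimension $d$, there are collections $\cP^A_r$ of $2^{o(r)}$ finite subsets of $[-r,r)^d$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Each member of $\cP^A_r$ is enumerated relative to $A$ by a program of length $o(r)$.
\item[\textup{(ii)}] For every $x\in\R^d$ and all large $r$, some $P\in\cP^A_r$ contains $x\uhr r$ and satisfies, uniformly in $j\leq r$,
\[\log\cE_j(P)\leq2K^A_r(x)-K^A_j(x)+o(r)\,.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be the set of multiples of $\lceil\sqrt r\rceil$ in $[0,r]$. For each choice of integers $\kappa$ and $(\kappa_h)_{h\in H}$ in $[0,r^2]$, put into $\cP^A_r$ the set
\[\big\{w\in2^{-r}\Z^d\cap[-r,r)^d:K^A(w)\leq\kappa,\ K^A(w\mid w\uhr h)\leq\kappa_h\text{ for all }h\in H\big\}\,.\]
The parameters take $O(\sqrt r\log r)$ bits. This bounds $|\cP^A_r|$ and proves (i).

For (ii), take $\kappa=K^A_r(x)$ and $\kappa_h=K^A(x\uhr r\mid x\uhr h)$. The resulting set $P$ contains $x\uhr r$, and $|P|\leq2^\kappa$. Given $j\leq r$, let $h$ be the largest element of $H$ with $h\leq j$. A dyadic cube of side $2^{-j}$ lies in one of side $2^{-h}$, which by (K2) contains at most $2^{\kappa_h}$ points of $P$. Finally, $\kappa_h\leq K^A_r(x)-K^A_j(x)+O(\sqrt r)$ by (K3).
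\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $V$ satisfy the conclusion of Lemma~\ref{lem:incidence} for the collections $\cP^B_r$ in $\R^n$. Fix $C$ and $z$, let $\sigma=\min\{\dim^C(z),m\}$, and write
\[b_j=K^B_j(z)\,,\qquad c_j=K^C_j(z)\,,\qquad p_j=K^C_j(\proj_V z)\,.\]
For large $r$, Lemma~\ref{lem:sets} gives a set $P\in\cP^B_r$ for the point $z$ and a set $Y\in\cP^C_r$ for the point $\proj_V z$. The pairs counted in Lemma~\ref{lem:incidence} can be enumerated relative to $C$ by a program of length $o(r)$, and one of them is $(z\uhr r,(\proj_V z)\uhr r)$. By (K2), there is therefore some $j=j(r)\leq r$ such that
\begin{equation}\label{eq:step}
2c_r\leq-2m(r-j)+(2b_r-b_j)+(2p_r-p_j)+o(r)\,.
\end{equation}

Let $\ell_q=\sigma q-p_q-(b_q-c_q)$. We must show that $\ell_r\leq o(r)$. We have
\begin{align*}
2\ell_r&\leq2\sigma r-2m(r-j)-b_j-p_j+o(r)\tag*{[inequality~\eqref{eq:step}]}\\
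&\leq2\sigma j-b_j-p_j+o(r)\tag*{[$\sigma\leq m$]}\\
&=\ell_j+(\sigma j-c_j)+o(r)\\
&\leq\ell_j+o(r)\,.\tag*{[$\sigma\leq\dim^C(z)$]}
\end{align*}
The number $\ell^*=\limsup_r\ell_r/r$ is finite. If it were positive, then $\max_{j\leq r}\ell_j\leq\ell^*r+o(r)$, and the last display would give $2\ell^*\leq\ell^*$. Hence $\ell^*\leq0$.
\end{proof}

\section{Projection Theorems}\label{sec:proj}

We first prove the lower bounds, which are theorems of ZFC. We then give the matching examples under CH, and finally the consistency result.

\subsection{Lower Bounds for Arbitrary Sets}

The argument applies Theorem~\ref{thm:point} along an increasing chain of oracles, to one point that has nearly full dimension relative to the whole chain. The savings at the successive steps form a telescoping sum.

\begin{proof}[Proof of Theorem~\ref{thm:main3}(i)]
We may assume that $E$ is nonempty. Let $s=\dimH(E)$ and $\sigma=\min\{s,m\}$. Suppose that $\delta>0$ and that
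\[D=\{V\in G(n,m):\dim_\cF(\proj_V E)<\sigma-\delta\}\]
is not a null set. We will show that $\delta L(\cF)\leq\lambda(E)$. The theorem then follows by letting $\delta$ decrease to $\lambda(E)/L(\cF)$ along a sequence.

Fix $\theta\in(0,1]$ and $\ve\in(0,\delta)$. Let $B_0$ attain the minimum in Lemma~\ref{lem:p2s} for $\dim_\theta(E)$. Given $B_{i-1}$, choose $V_i\in D$ that is typical for $B_{i-1}$, which is possible because $D$ is not null. Let $A_i$ attain the minimum in Lemma~\ref{lem:p2s} for $\dim_\cF(\proj_{V_i}E)$, and let $B_i$ be the join of $B_{i-1}$, $V_i$, and $A_i$.

Applying Theorem~\ref{thm:p2s} to the join of all the $B_i$, we find $z\in E$ such that
\begin{equation}\label{eq:z}
\dim^{B_i}(z)>s-\ve\qquad\text{for every }i\,.
\end{equation}
For $i\geq1$, define
\[T_i=\{r:K^{B_i}_r(\proj_{V_i}z)\leq(\sigma-\delta)r\}\,,\qquad I_i(r)=K^{B_{i-1}}_r(z)-K^{B_i}_r(z)\,.\]
The choice of $V_i$ and $A_i$ ensures that $T_i\in\cF$. By Theorem~\ref{thm:point} and~\eqref{eq:z},
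\begin{equation}\label{eq:saving}
I_i(r)\geq(\delta-\ve)r-o(r)\qquad\text{for }r\in T_i\,.
\end{equation}

Fix $N$, and let $r$ be large. By the choice of $B_0$, some integer $q\in[r,r/\theta]$ satisfies $K^{B_0}_q(z)\leq(\dim_\theta(E)+\ve)q$. Therefore
\begin{align*}
(\delta-\ve)\sum_{i=1}^NT_i(r)&\leq\sum_{i=1}^NI_i(T_i(r))+o(r)\tag*{[inequality~\eqref{eq:saving}]}\\
&\leq\sum_{i=1}^NI_i(q)+o(r)\tag*{[Observation~\ref{obs:monotone}]}\\
&=K^{B_0}_q(z)-K^{B_N}_q(z)+o(r)\\
&\leq(\dim_\theta(E)-s+2\ve)\,\frac r\theta+o(r)\,.\tag*{[choice of $q$ and~\eqref{eq:z}]}
\end{align*}
Since $N$ is arbitrary, Lemma~\ref{lem:crowded}(ii) gives
\[(\delta-\ve)L(\cF)\leq\frac{\dim_\theta(E)-s+2\ve}{\theta}\,.\]
Let $\ve\to0$ and take the infimum over $\theta$.
\end{proof}

The positive half of Theorem~\ref{thm:main1} follows, since a crowded family has $L(\cF)=\infty$. For the positive half of Theorem~\ref{thm:main2}, take $\cF$ to be the family of all infinite sets and note that $\lambda(E)=0$. The matching upper bound holds because $\proj_V$ is a Lipschitz map into $\R^m$.

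\begin{rem}
When $\lambda(E)=0$, the same use of the precision $q$ shows that $E$ has an optimal Hausdorff oracle in the sense of~\cite{Stull22}. The positive half of Theorem~\ref{thm:main2} can thus also be reached through~\cite{Stull22,FieJin26}. The contribution of that theorem is the geometric criterion and its optimality.
\end{rem}

\subsection{Optimality Under the Continuum Hypothesis}

Our examples follow the transfinite scheme of Davies~\cite{Davies79}, in the algorithmic form given by Stull~\cite{Stull22}. Each point is built to have simple projections onto countably many prescribed subspaces. The additional task here is to control the scales devoted to each subspace and the number of bits spent on it.

A \emph{schedule} consists of the following data.
\begin{itemize}
\item A partition of the positive integers into finite intervals, called \emph{blocks}, such that $o(r)$ blocks meet $[1,r]$.
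\item A label in $\{0,1,2,\ldots\}$ for each block. We write $S_i$ for the union of the blocks with label $i$.
\item Integers $n_1,n_2,\ldots$ in $[0,n]$, with $n_k\leq n-m$ whenever $k\notin S_0$.
\end{itemize}
Informally, $n_k$ random bits are used at binary position $k$, and the positions in $S_i$ are devoted to the $i$th subspace. In cardinalities below, intervals denote sets of integers. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:construction}
Assume CH, and let $S$ be an oracle encoding a schedule. There is a set $E\subseteq\R^n$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For every oracle $A$, some $x\in E$ satisfies $K^A_r(x)\geq\sum_{k\leq r}n_k-o(r)$.
\item[\textup{(ii)}] Every $x\in E$ satisfies $K^S_r(x)\leq\sum_{k\leq r}n_k+m\,\big|[1,r]\setminus S_0\big|+o(r)$.
\item[\textup{(iii)}] For every $V\in G(n,m)$ and all but countably many $x\in E$, there is an $i\geq1$ such that, uniformly in $0\leq q\leq r$,
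\[K^{S,V}_r(\proj_V x)\leq K^{S,V}_q(\proj_V x)+m\,\big|(q,r]\setminus S_i\big|+o(r)\,.\]
\end{enumerate}
\end{lem}

For the first example, we treat the elements of $T_i$ as deadlines for the $i$th subspace and serve the deadlines in order.

\begin{proof}[Proof of Theorem~\ref{thm:main3}(ii)]
Choose $T_1,T_2,\ldots\in\cF$ with $\sum_iT_i(r)\leq L'r$ for all $r$. We divide $(0,\infty)$ into consecutive labeled real intervals. At stage $j=1,2,\ldots$, for each $i$ such that $T_i(j^2)>T_i((j-1)^2)$, append an interval with label $i$ and length
\[\frac{T_i(j^2)-T_i((j-1)^2)}{L'}\,.\]
Each such $i$ has $T_i(j^2)\geq(j-1)^2+1\geq j^2/2$, so a stage appends at most $2L'$ intervals. After stage $j$, the intervals with label $i$ have total length $T_i(j^2)/L'$. The total length of all the intervals is then at most $j^2$, and it is at least $j^2/(2L')$ if stage $j$ appended anything. It follows that the intervals exhaust $(0,\infty)$ and that $O(\sqrt r)$ of them meet $(0,r]$. If $r\in T_i$, then taking $j=\lceil\sqrt r\rceil$ shows that label $i$ occupies length at least $r/L'-O(\sqrt r)$ in $(0,r]$.

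Let $\rho=(t-s)/m\in(0,1]$. Cut the intervals further at all perfect squares, and relabel the final fraction $1-\rho$ of each piece with $0$. The nonempty intersections of the resulting intervals with $\N$ are our blocks. There are $O(\sqrt r)$ pieces meeting $(0,r]$, each of length $O(\sqrt r)$, so
\begin{align}
\big|[1,r]\setminus S_0\big|&=\rho r+O(\sqrt r)\,,\label{eq:total}\\
\big|[1,r]\cap S_i\big|&\geq\rho r/L'-O(\sqrt r)\qquad\text{for }r\in T_i\,.\label{eq:share}
\end{align}
Let $n_k=\lfloor tk\rfloor-\lfloor t(k-1)\rfloor$ for $k\in S_0$, and let $n_k=\lfloor tk\rfloor-\lfloor t(k-1)\rfloor-m$ otherwise. Since $m\leq t\leq n$, this defines a schedule. Let $E$ be given by Lemma~\ref{lem:construction}.

By~\eqref{eq:total}, $\sum_{k\leq r}n_k=sr+o(r)$. Properties (i) and (ii) and Theorem~\ref{thm:p2s} give $s\leq\dimH(E)\leq\dimP(E)\leq t$. Now fix $V$. By property (iii) with $q=0$ and~\eqref{eq:share}, for all but countably many $x\in E$ there is an $i$ such that
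\[K^{S,V}_r(\proj_V x)\leq\Big(m-\frac{t-s}{L'}\Big)r+o(r)\qquad\text{for }r\in T_i\,.\]
Since $T_i\in\cF$, Lemma~\ref{lem:p2s} completes the proof.
\end{proof}

Taking $s=m$ and $t=m+1$ gives the negative half of Theorem~\ref{thm:main1}. For the second example, we confine all the irregularity to widely separated ranges of scales.

\begin{proof}[Proof of the negative half of Theorem~\ref{thm:main2}]
Let $c=\inf_\theta g(\theta)/\theta>0$, and put
\[\eta=\min\{1,c/n\}\,,\qquad\sigma=\min\{s,m\}\,,\qquad\beta=\min\{s,n-m\}\,.\]
Choose $\rho\in[0,1)$ with $\rho n+(1-\rho)\beta=s$. Then $m\rho<m$ and $m\rho\leq n\rho<s$, so $m\rho<\sigma$.

Say that a block has \emph{rate} $\alpha$ if $n_k=\lfloor\alpha k\rfloor-\lfloor\alpha(k-1)\rfloor$ throughout it. Let $N_j=j!$, and let $i(1),i(2),\ldots$ be a sequence of positive integers in which every positive integer occurs infinitely often. Give the block $\{1\}$ label $0$ and rate $s$. For $j\geq1$, divide $(N_j,N_{j+1}]$ as follows, omitting empty blocks:
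\begin{itemize}
\item $(N_j,(1+\rho\eta)N_j]$ has label $0$ and rate $n$;
\item $((1+\rho\eta)N_j,(1+\eta)N_j]$ has label $i(j)$ and rate $\beta$;
\item $((1+\eta)N_j,N_{j+1}]$ has label $0$ and rate $s$.
\end{itemize}
Let $E$ be given by Lemma~\ref{lem:construction} for this schedule.

The first two blocks have average rate $s$, with the faster one first. Hence $\sum_{k\leq r}n_k\geq sr-o(r)$, and $\dimH(E)\geq s$. Each position in those two blocks contributes at most $n$ to the bound in property (ii), and $\sum_{j'<j}N_{j'}=o(N_j)$. So every $x\in E$ satisfies
\begin{equation}\label{eq:bump}
K^S_r(x)\leq sr+n\eta N_j+o(r)\qquad\text{for }N_j<r\leq N_{j+1}\,.
\end{equation}
In particular, $K^S_{N_j}(x)\leq(s+o(1))N_j$, and $\dimH(E)=s$.

Fix $\theta$. If the interval $[r,r/\theta]$ contains some $N_j$, take $q=N_j$. Otherwise it lies in some $(N_j,N_{j+1})$, and we take $q=\lfloor r/\theta\rfloor$. In both cases,~\eqref{eq:bump} gives $K^S_q(x)\leq(s+c\theta+o(1))q$. Thus $\dim_\theta(E)\leq s+c\theta\leq s+g(\theta)$.

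Finally, fix $V$, and let $x$ and $i$ be as in property (iii). For each $j$ with $i(j)=i$, take $q=N_j$ and $r=\lfloor(1+\eta)N_j\rfloor$. Since $\proj_V$ is Lipschitz and computable from $V$,
\[K^{S,V}_q(\proj_V x)\leq\min\{K^S_q(x),mq\}+O(\log q)\leq(\sigma+o(1))N_j\,.\]
Property (iii) then gives $K^{S,V}_r(\proj_V x)\leq(\sigma+m\rho\eta+o(1))N_j$. This holds for infinitely many $j$, so
\[\dimH(\proj_V E)\leq\frac{\sigma+m\rho\eta}{1+\eta}<\sigma\,.\qedhere\]
\end{proof}

\subsection{A Consistent Projection Theorem}

We use two known properties of the model obtained by adding $\aleph_2$ Cohen reals to a model of CH.
\begin{itemize}
\item[(C1)] Any $\aleph_1$ dense $G_\delta$ subsets of $\N^\N$ have a common point~\cite{BarJud95}.
\item[(C2)] The power set of $\N$ has the weak Freese--Nation property~\cite{FKS96,FGS01}. That is, each $a\subseteq\N$ can be assigned a countable family $f(a)$ of subsets of $\N$ so that, whenever $a\subseteq b$, some $c\in f(a)\cap f(b)$ satisfies $a\subseteq c\subseteq b$.
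\end{itemize}

An arbitrary set need not contain any large closed set. The next lemma shows that, under these hypotheses, its closed covers behave as though it did. We write $\cH^u$ for $u$-dimensional Hausdorff outer measure.

\begin{lem}\label{lem:cohen}
Assume \textup{(C1)} and \textup{(C2)}. Let $u>0$, and let $E\subseteq\R^n$ satisfy $\cH^u(E)>0$. There is a countable family $\cQ$ of closed sets of positive $\cH^u$ measure such that, in every countable cover of $E$ by closed sets, some set contains a member of $\cQ$.
\end{lem}
\begin{proof}
We first recall why (C1) makes every union of $\aleph_1$ closed $\cH^u$-null sets $\cH^u$-null. We may assume that the sets are compact. For each $k$, list as $\mathcal U_{k,0},\mathcal U_{k,1},\ldots$ the finite families of rational open balls whose diameters $d_i$ satisfy $\sum_id_i^u<2^{-k}$. For a compact null set $Z$, the functions $h\in\N^\N$ such that $\mathcal U_{k,h(k)}$ covers $Z$ for infinitely many $k$ form a dense $G_\delta$ set. By (C1), one function $h$ works for all our sets. Their union lies in the null set $\limsup_k\bigcup\mathcal U_{k,h(k)}$.

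Let $U_0,U_1,\ldots$ list the rational open balls. For $a\subseteq\N$ and $x\in\R^n$, put
\[Z(a)=\R^n\setminus\bigcup_{k\in a}U_k\quad\text{and}\quad b_x=\{k:x\notin U_k\}\,.\]
Every closed set has the form $Z(a)$, and $x\in Z(a)$ if and only if $a\subseteq b_x$.

Suppose that the lemma fails. By recursion on $\alpha<\omega_1$, we can then choose covers $\{Z(a_{\alpha,i}):i\in\N\}$ of $E$ such that no $Z(a_{\alpha,i})$ contains a set $Z(c)$ of positive measure with $c$ in the countable family
\[\cS_\alpha=\bigcup_{\beta<\alpha}\bigcup_{i\in\N}f(a_{\beta,i})\,.\]
Let $\cS=\bigcup_{\alpha<\omega_1}\cS_\alpha$. By the first paragraph, some $x\in E$ lies in no null set $Z(c)$ with $c\in\cS$. The family $f(b_x)\cap\cS$ is countable, so it is contained in some $\cS_\alpha$. Choose $i$ with $x\in Z(a_{\alpha,i})$. By (C2), there is a $c\in f(a_{\alpha,i})\cap f(b_x)$ with $a_{\alpha,i}\subseteq c\subseteq b_x$. Then $c\in f(b_x)\cap\cS\subseteq\cS_\alpha$ and
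\[x\in Z(c)\subseteq Z(a_{\alpha,i})\,.\]
The choice of $x$ forces $\cH^u(Z(c))>0$, contradicting the choice of the $\alpha$th cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Assume (C1) and (C2), and let $s=\dimH(E)$, which we may suppose is positive. For each rational $u\in(0,s)$, let $\cQ_u$ be given by Lemma~\ref{lem:cohen}. Almost every $V$ satisfies the conclusions of Theorem~\ref{thm:marstrand} for all members of all the families $\cQ_u$. Fix such a $V$, and suppose that compact sets $F_i$ cover $\proj_V E$. Their preimages form a closed cover of $E$. For each $u$, some $F_i$ therefore contains $\proj_V Q$ for some $Q\in\cQ_u$. Hence $\bigcup_iF_i$ has Hausdorff dimension at least $\min\{u,m\}$, and it has positive measure if $u>m$. This proves the first assertion.

Next, suppose that $\dim_{\cF_\Phi}(\proj_V E)<u$, and take collections $\cC_r$ as in the definition, with $|\cC_r|\leq2^{ur}$. Then
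\[\proj_V E\subseteq\bigcup_N\ \bigcap_{r\geq N}\ \bigcup_{r\leq q\leq\Phi(r)}\ \bigcup\cC_q\,.\]
The set on the right is $\sigma$-compact. Each of its points is covered at infinitely many scales, so its Hausdorff dimension is at most $u$. Thus the first assertion implies~\eqref{eq:property} for $\cF_\Phi$. On the other hand, if $\Phi(r)/r\to\infty$, then $\cF_\Phi$ is not crowded by Lemma~\ref{lem:crowded}, and Theorem~\ref{thm:main1} gives a counterexample under CH.
\end{proof}

\section{Conclusion}

We have shown that the two theorems of Lutz and Stull are instances of one estimate, in which the loss of dimension is at most the irregularity $\lambda(E)$ of the set divided by the crowding $L(\cF)$ of the scale family. Under CH, this identifies exactly the scale families that admit a projection theorem for all sets, and exactly the bounds on intermediate dimensions that guarantee Marstrand's formula.

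Two questions are not settled here. First, the examples that match the constant in Theorem~\ref{thm:main3} have Hausdorff dimension at least $m$. We do not claim that the constant is optimal among sets of a fixed smaller dimension, where incidence estimates of Furstenberg or Kakeya type may give more. Second, Theorem~\ref{thm:main4} shows that some families that are not crowded consistently satisfy~\eqref{eq:property} for all sets. It would be interesting to characterize all such families.

\appendix
\section{Appendix}

Here we construct the sets used in Section~\ref{sec:proj}. In a block devoted to a subspace $W$, we use $m$ coordinates to steer the projection onto $W$ to a coarse lattice point, and we place random bits in the other coordinates. The constants in all geometric estimates below depend only on $n$.

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
Let $W\in G(n,m)$. By the Cauchy--Binet formula, some $m\times m$ minor of the matrix of $\proj_W$ has absolute value at least $\binom nm^{-1/2}$. The singular values of the corresponding submatrix are at most $1$, so they are all at least $\binom nm^{-1/2}$. We can therefore fix a coordinate $m$-plane $P_W$ on which $\proj_W$ is invertible, with inverse of norm $O(1)$.

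\medskip\noindent\emph{Construction of one point.}
Fix an oracle $A$ and subspaces $W_1,W_2,\ldots\in G(n,m)$. Write the blocks as $(a_j,a_{j+1}]$, where $0=a_0<a_1<\cdots$. For $k\in S_0$, call the first $n_k$ coordinates \emph{free at $k$}. For $k\in S_i$ with $i\geq1$, the free coordinates are instead the first $n_k$ of the $n-m$ coordinates outside $P_{W_i}$. Let $\omega_k\in\{0,1\}^n$ vanish outside the free coordinates; its free bits will be chosen shortly. Put
\[\xi_j=\sum_{a_j<k\leq a_{j+1}}2^{-k}\omega_k\,,\qquad x_0=0\,,\qquad x_{j+1}=x_j+\xi_j+y_j\,.\]
Here $y_j=0$ if block $j$ has label $0$. If it has label $i\geq1$, then $y_j=y\uhr a_{j+1}$, where $y$ is the unique point of $P_{W_i}$ with
\begin{equation}\label{eq:align}
\proj_{W_i}(x_j+\xi_j+y)=(\proj_{W_i}x_j)\uhr a_j\,.
\end{equation}
In that case $y_j\in P_{W_i}$. Both $\xi_j$ and $y_j$ are dyadic points of norm $O(2^{-a_j})$. Hence $x=\lim_jx_j$ exists, and
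\begin{equation}\label{eq:tail}
\|x-x_j\|=O(2^{-a_j})\,.
\end{equation}

Let $A'$ encode $A$, $S$, the planes $P_{W_i}$, and the countable table that gives $y_j$ as a function of $j$ and the dyadic points $x_j$ and $\xi_j$. This oracle does not depend on the free bits. Choose the free bits, in order of position, from a sequence that is Martin-L\"of random relative to $A'$. The first $N$ of them then have complexity at least $N-O(1)$ relative to $A'$.

\medskip\noindent\emph{The bound in \textup{(i)}.}
We recover the free bits up to position $r$ from $x\uhr r$, one block at a time. Suppose that $x_j$ is known and $a_j<r$, and let $r'=\min\{r,a_{j+1}\}$. The vector $y_j$ vanishes in every coordinate that can be free in block $j$. By~\eqref{eq:tail}, $x\uhr r-x_j$ agrees with $\xi_j$ in those coordinates up to $O(2^{-r'})$. So $O(1)$ extra bits determine $\xi_j\uhr r'$, and hence $\omega_k$ for $a_j<k\leq r'$. If $r'=a_{j+1}$, the table then gives $x_{j+1}$. Only $o(r)$ blocks are involved, so
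\[\sum_{k\leq r}n_k\leq K^{A'}_r(x)+o(r)\leq K^A_r(x)+o(r)\,.\]

\medskip\noindent\emph{The bound in \textup{(ii)}.}
For each block $j$ with $a_j<r$, again let $r'=\min\{r,a_{j+1}\}$, and record the free bits of the block up to position $r'$. If the block has label $i\geq1$, also record $P_{W_i}$, using $O(1)$ bits, and $y_j\uhr r'$, using $m(r'-a_j)+O(1)$ bits. By~\eqref{eq:tail}, these data and the schedule determine $x$ up to $O(2^{-r})$. The total length is at most $\sum_{k\leq r}n_k+m\,|[1,r]\setminus S_0|+o(r)$.

\medskip\noindent\emph{The bound in \textup{(iii)} for $V=W_i$.}
Let $p=\proj_{W_i}x$. We extend $p\uhr q$ to $p\uhr r$ one block at a time. Each position outside $S_i$ costs $m$ bits. If block $j$ has label $i$, then~\eqref{eq:align} and~\eqref{eq:tail} place $p$ within $O(2^{-a_{j+1}})$ of the lattice $2^{-a_j}\Z^m$. Thus, for $a_j\leq q'\leq r'\leq a_{j+1}$, the point $p\uhr r'$ is determined by $p\uhr q'$ and $O(1)$ extra bits. The total cost is at most $m\,|(q,r]\setminus S_i|+o(r)$.

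\medskip\noindent\emph{Construction of the set.}
By CH, we can list all oracles as $(A_\alpha)_{\alpha<\omega_1}$ and all members of $G(n,m)$ as $(V_\alpha)_{\alpha<\omega_1}$. For each $\alpha$, construct a point $x^{(\alpha)}$ as above, with $A=A_\alpha$ and with $W_1,W_2,\ldots$ listing $\{V_\beta:\beta\leq\alpha\}$, allowing repetitions. Let $E=\{x^{(\alpha)}:\alpha<\omega_1\}$. Properties (i) and (ii) follow from the bounds just proved. For $V=V_\beta$, the bound in (iii) holds at every $x^{(\alpha)}$ with $\alpha\geq\beta$, which excludes only countably many points of $E$.
\end{proof}

\end{document}
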